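\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Disc}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\Dig}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\Lio}{\mathscr L}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\cc}{\mathbf c}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\ord}{\operatorname{ord}}
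\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Non-Archimedean Functions and Mahler's Problem]
{Non-Archimedean Analytic Functions and Mahler's Problem on Liouville Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mahler asked which analytic functions preserve the set of Liouville numbers,
and whether a transcendental entire function can do so. The real case was
recently settled by Marques. We settle the problem over every
non-archimedean completion of a number field or of a function field in one
variable, including $\Q_p$ and $\F((t))$ for an arbitrary field $\F$.
If $f$ is analytic and not rational on a disc, then some Liouville number
$\xi$ has an image of irrationality exponent exactly $2$. If $f$ is
transcendental, one can arrange that Mahler's exponents satisfy
\[
w_n(f(\xi))=n\qquad(n\geq1).
\]
We also characterize the rational functions that preserve Liouville numbers,
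and we answer the $p$-adic question in the negative for Liouville numbers in
the sense of Clark. The proof needs neither Wronskians nor local compactness.
It combines the geometry of numbers with the propagation of a polynomial
multivector through a tree of discs.
\end{abstract}

\maketitle

\section{Introduction}

Maillet~\cite{Maillet1906} showed that the set of Liouville numbers is stable
under nonconstant rational functions with rational coefficients.
Mahler~\cite{Mahler1984} asked which analytic functions share this property
and, in particular, whether one of them is entire and transcendental. Both
questions make sense over any completion of a field with a product formula.
We answer them for non-archimedean completions.

Let $k$ be a number field, or a finite extension of $\F(t)$ for an arbitrary
field $\F$. Let $K$ be the completion of $k$ at a non-archimedean place, with
normalized absolute value $|\cdot|$, and let $H$ be the height relative to
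$k$. The basic examples are $(k,K)=(\Q,\Q_p)$ and $(\F(t),\F((t)))$, and every
non-archimedean local field arises in this way. The \emph{irrationality
exponent} $\mu(\eta)$ of $\eta\in K$ is the infimum of the $\tau\geq1$ for
which there is a constant $c>0$ with
\[
|\eta-\beta|\geq c\,H(\beta)^{-\tau}
\qquad(\beta\in k,\ \beta\neq\eta).
\]
We call $\eta$ a \emph{Liouville number} if $\mu(\eta)=\infty$, and write
$\Lio$ for the set of these numbers. A function has \emph{Maillet's property}
if its values at Liouville numbers all lie in $\Lio$.

Liouville numbers in local fields were studied by Burger~\cite{Burger1996}.
Over $\Q_p$ there is also a much more restrictive notion, which comes from
the work of Clark~\cite{Clark1966} on differential equations; see
Schikhof~\cite{Schikhof1984}. We say that $\lambda\in\Z_p$ is
\emph{Clark--Liouville} if
\[
\liminf_{n\to\infty}|\lambda-n|_p^{1/n}=0.
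\]
The problems of Maillet and Mahler for these numbers were taken up by Lelis
and Marques~\cite{LelisMarques2019} and by Miranda and
Lelis~\cite{MirandaLelis2023}. The latter authors proved that an analytic
function on $\Z_p$ which interpolates an integer sequence $u_n=O(n)$ is a
polynomial of degree at most one. This closes the natural route to a
transcendental example, but does not decide whether one exists. To our
knowledge, Mahler's question has not been answered over any non-archimedean
field, for either notion.

\subsection*{The real case and the obstacle in positive characteristic}

Over $\R$, Mahler's problem was recently solved by Marques. He proved that a
nonrational real-analytic function sends some Liouville number to a number of
irrationality exponent at most $100$ \cite[Theorem~1.1]{MarquesI}, and he
characterized the real rational functions with Maillet's
property~\cite{MarquesII}. The first proof uses the determinant method of
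Bombieri and Pila~\cite{BombieriPila1989} to produce auxiliary functions
$A(x)+B(x)f(x)$. Wronskians then bound the order of vanishing of these
functions linearly in terms of the degrees of $A$ and $B$, and the resulting
sublevel estimates are compared with the distribution of Farey fractions.

In characteristic $p$, no such linear bound holds. The function
\[
f(x)=\sum_{j\geq1}t^jx^{p^{j^2}}
\]
is analytic on the unit disc of $\F_p((t))$. At \emph{every} point of this
disc, and for every $j$, it agrees to order $p^{(j+1)^2}$ with a polynomial
of degree $p^{j^2}$. The same Frobenius phenomenon underlies Mahler's
counterexample~\cite{Mahler1949} to the analogue of Roth's theorem. When $\F$
is infinite, there is the further difficulty that $K$ is not locally compact
and $k$ has infinitely many elements of bounded height.

\subsection*{Main results}

A function on a closed disc $\Disc\subset K$ is \emph{analytic} if it is the
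sum of a power series with coefficients in $K$ that converges on $\Disc$.
The words \emph{rational} and \emph{transcendental}, applied to functions,
refer to $K(x)$. Mahler's exponents $w_n$ are recalled in
Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $f$ be analytic on a disc $\Disc\subset K$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f$ is not rational, there are uncountably many
$\xi\in\Lio\cap\Disc$ such that $f(\xi)\notin k$ and
\[
\mu(f(\xi))=2.
\]
\item If $f$ is transcendental, there are uncountably many
$\xi\in\Lio\cap\Disc$ such that $f(\xi)$ is transcendental over $k$ and
\[
w_n(f(\xi))=n\qquad(n\geq1).
\]
\end{enumerate}
\end{theorem}

These exponents are the smallest that Dirichlet's theorem allows. In~(ii),
the value $f(\xi)$ is an $S$-number in Mahler's classification. The theorem
applies, for instance, to the $p$-adic exponential and to the Carlitz
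exponential.

\begin{corollary}\label{cor:entire}
Let $f$ be an entire function with coefficients in a complete valued
extension of $K$. If $f(\Lio)\subseteq\Lio$, then $f\in K[x]$.
\end{corollary}

To describe the rational functions that remain, call a vector $\cc\in K^s$
\emph{uniformly Liouville} if for every $N\geq1$ there is $A\geq1$ such that,
for all large $X$, some $\cc'\in k^s$ satisfies
\begin{equation}\label{eq:uniform}
H(1,\cc')\leq X^A,
\qquad
|\cc-\cc'|\leq\bigl(X\,H(1,\cc')\bigr)^{-N}.
\end{equation}
This is the condition that Marques~\cite{MarquesII} introduced over $\R$.

\begin{theorem}\label{thm:classification}
Let $f$ be analytic and nonconstant on a disc $\Disc\subset K$. Then
$f(\Lio\cap\Disc)\subseteq\Lio\cup k$ if and only if $f=P/Q$, where
$P,Q\in K[x]$ are coprime, $Q$ is monic, and the remaining coefficients of
$P$ and $Q$ form a uniformly Liouville vector. Hence $f$ has Maillet's
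property exactly when it is of this form and takes no value in $k$ on
$\Lio\cap\Disc$.
\end{theorem}

The answer is also negative for Clark's notion.

\begin{theorem}\label{thm:clark}
Let $f$ be analytic and not rational on a disc $\Disc\subseteq\Z_p$. There
are uncountably many Clark--Liouville numbers $\lambda\in\Disc$ such that,
for both signs,
\[
\lim_{n\to\infty}|f(\lambda)\pm n|_p^{1/n}=1.
\]
\end{theorem}

\subsection*{The propagation principle}

We share the overall plan of~\cite{MarquesI}. One shows that, for most
points $r\in k$ of a given height, $f(r)$ has no unusually good approximation
up to any fixed power of that height. One then builds $\xi$ as a limit of
such points. The counting step, Theorem~\ref{thm:count}, is proved here in a
different way.

On a small disc, Minkowski's second theorem provides a basis of polynomial
vectors which is nearly reduced for a twisted height. An unusually good
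approximation at a typical point of the disc forces a gap between the heights
of two consecutive basis vectors, and the gap isolates one polynomial
multivector. The use of gaps and exterior powers goes back to Schmidt's proof
of the Subspace Theorem~\cite{Schmidt1980}; for twisted heights, see Roy and
Thunder~\cite{RoyThunder1996}.

Suppose that many small discs have such a gap. Isolation forces nearby discs
to carry the same multivector. Interpolation between them then shows that its
height is still small on a larger disc, so the argument can be repeated with
no accumulation of losses and no growth of the degree. We arrive at a disc so
large that the multivector contradicts the nonrationality of $f$. Since the
degree is fixed before the size of this last disc is chosen, \emph{any}
finite bound for the order of vanishing suffices. This is why the
characteristic plays no role.

\subsection*{Organization}

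Section~\ref{sec:prelim} fixes the notation and the form of Minkowski's
theorem that we need. Section~\ref{sec:discs} contains two estimates for
norms on discs. Section~\ref{sec:frames} introduces twisted heights and
reduced frames, and Section~\ref{sec:count} proves the counting theorem.
Theorems~\ref{thm:main} and~\ref{thm:clark} are deduced in
Section~\ref{sec:construction}, and Theorem~\ref{thm:classification} in
Section~\ref{sec:rational}. Section~\ref{sec:concluding} collects some
remarks.

\section{Preliminaries}\label{sec:prelim}

Places of a function field are always trivial on $\F$. At a non-archimedean
place $w$ of $k$ we put $|z|_w=N_w^{-\ord_w z}$. Here $N_w$ is the
cardinality of the residue field if $k$ is a number field, and the
exponential of its degree over $\F$ otherwise. At a real or complex place,
$|\cdot|_w$ is the usual absolute value or its square, respectively. Then
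$\prod_w|z|_w=1$ for $z\in k^\times$. For a vector, a polynomial or a vector
of polynomials, $|\cdot|_w$ denotes the maximum over all coefficients. We set
$H(u)=\prod_w|u|_w$ for $0\neq u\in k^N$, and $H(\beta)=H(1,\beta)$ for
$\beta\in k$. The place defining $K$ is denoted by $v$; we write
$|\cdot|=|\cdot|_v$ and $\OO=\{x\in K:|x|\leq1\}$.

Fix $\pi\in k^\times$ such that $|\pi|<1$ and $|\pi|_w\geq1$ for all
$w\neq v$, with strict inequality at the archimedean places. Its inverse is
supplied by the strong approximation theorem; in the two basic examples we
take $\pi=p$ and $\pi=t$. Put $q=|\pi|^{-1}$. \emph{All logarithms are taken
to the base $q$}, and $h=\log H$. Thus
\[
\log|\pi|=-1,
\qquad
\sum_{w\neq v}\log|\pi|_w=1.
\]
Our rational points will come from the sets
\[
\Dig_m:=\Bigl\{\sum_{0\leq i<m}\epsilon_i\pi^i:\epsilon_i\in\{0,1\}\Bigr\}.
\]
Two such sums whose digits first differ at the index $i$ are at distance
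$q^{-i}$, so $\#\Dig_m=2^m$. Moreover,
\begin{equation}\label{eq:digits}
|r|_w\leq C_w|\pi|_w^m
\qquad(r\in\Dig_m,\ w\neq v),
\end{equation}
where $C_w\geq1$ does not depend on $m$ and equals $1$ if $w$ is
non-archimedean. In particular, $h(r)\leq m+O(1)$.

For $\eta_1,\dots,\eta_n\in K$, let $\omega(\eta_1,\dots,\eta_n)$ be the
infimum of the $\tau\geq0$ for which there is $c>0$ with
\begin{equation}\label{eq:omega}
|u_0+u_1\eta_1+\dots+u_n\eta_n|\geq c\,|u|\,H(u)^{-\tau-1}
\end{equation}
whenever $u\in k^{n+1}$ and the left-hand side is nonzero. Mahler's exponents
are $w_n(\eta)=\omega(\eta,\dots,\eta^n)$, and $\mu=w_1+1$; compare
\cite[Chapter~9]{Bugeaud2004}. A fixed invertible $k$-linear change of $u$
alters $|u|$ and $H(u)$ by bounded factors. Hence $w_n$, $\mu$ and $\Lio$ are
invariant under invertible affine maps defined over $k$.

Our only arithmetic tool beyond the product formula is the following.

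\begin{theorem}[Minkowski {\cite[Chapter~VIII]{Cassels1959}}, Mahler
\cite{Mahler1941}]\label{thm:minkowski}
Let $R_0$ be $\Z$ with the usual absolute value, or a polynomial ring in one
variable over $\F$ with the absolute value $\exp(\deg)$. Let
$\Gamma\subseteq R_0^N$ be a submodule of rank $N$. Define its index as the
cardinality of $R_0^N/\Gamma$ in the first case and as
$\exp(\dim_\F R_0^N/\Gamma)$ in the second. Then $\Gamma$ contains $N$
linearly independent vectors, the product of whose maximum norms is at most
the index.
\end{theorem}

\begin{lemma}[Minkowski's theorem over $k$]\label{lem:minkowski}
For every $G\in\mathrm{GL}_N(K)$ there is a basis $u_1,\dots,u_N$ of $k^N$
with
\[
\sum_{i=1}^N\Bigl(\log|Gu_i|+\sum_{w\neq v}\log|u_i|_w\Bigr)
\leq\log|\det G|+O(1),
\]
where the implied constant does not depend on $G$.
\end{lemma}

\begin{proof}
Multiplying $G$ by a power of $\pi$ changes both sides equally, so we may
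assume that $G^{-1}$ has entries in $\OO$. Let $R_0$ be $\Z$ or $\F[\pi]$,
and let $R$ be its integral closure in $k$. Then $R$ is free over $R_0$ of
some finite rank $d$, and is dense in $\OO$. The module
$\Gamma=\{u\in R^N:|Gu|\leq1\}$ satisfies
$R^N/\Gamma\cong\OO^N/G^{-1}\OO^N$, so it has index $|\det G|$.

Identify $R^N$ with $R_0^{dN}$ by means of a fixed basis of $R$.
Theorem~\ref{thm:minkowski} gives $dN$ vectors of $\Gamma$, independent over
$R_0$, with norms $\lambda_1\leq\dots\leq\lambda_{dN}$ of product at most
$|\det G|$. We can successively choose $k$-independent vectors $u_i$, with
$u_i$ among the first $(i-1)d+1$ of them. Then $|Gu_i|\leq1$ and, because
$u_i$ is integral,
\[
\prod_{w\neq v}|u_i|_w\ll\lambda_{(i-1)d+1}^d
\leq\lambda_{(i-1)d+1}\cdots\lambda_{id}.
\]
It remains to multiply these inequalities.
\end{proof}

\begin{corollary}[Dirichlet's bound]\label{cor:dirichlet}
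If $1,\eta_1,\dots,\eta_n\in\OO$ are linearly independent over $k$, then
$\omega(\eta_1,\dots,\eta_n)\geq n$.
\end{corollary}

\begin{proof}
Let $z(u)=u_0+\sum u_i\eta_i$, and apply Lemma~\ref{lem:minkowski} to
$Gu=(\pi^{-T}z(u),u_1,\dots,u_n)$, where $T\geq1$. We obtain $u\neq0$ with
\[
h(u)\leq\frac{T}{n+1}+O(1),
\qquad
\log\frac{|z(u)|}{|u|}+h(u)\leq-\frac{nT}{n+1}+O(1).
\]
If \eqref{eq:omega} holds, then $nT\leq\tau T+O(1)$ for all $T$, and so
$\tau\geq n$.
\end{proof}

\section{Norms on discs}\label{sec:discs}

Let $K\langle x\rangle$ be the ring of power series that converge on $\OO$.
A \emph{disc of level $j$} is a set $B=c+\pi^j\OO$, with $c\in\OO$ and
$j\geq0$ an integer. For $\varphi=\sum_i\varphi_i(c)(x-c)^i$ in
$K\langle x\rangle$, put
\[
|\varphi|_B:=\max_i|\varphi_i(c)|\,q^{-ij}.
\]
This Gauss norm is multiplicative, does not depend on the center $c\in B$,
increases with $B$, and bounds the values of $\varphi$ on $B$. For a vector
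of power series we take the maximum over the coordinates.

\begin{lemma}[Growth and interpolation]\label{lem:growth}
Let $\varphi\in K[x]$ have degree at most $L$, let $B'$ be a disc of level
$j$, and let $\ell\geq0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $B\subseteq B'$ has level at most $j+\ell$, then
$|\varphi|_{B'}\leq q^{L\ell}|\varphi|_B$.
\item If $x_0,\dots,x_L\in B'$ have mutual distances at least $q^{-j-\ell}$,
then $|\varphi|_{B'}\leq q^{L\ell}\max_i|\varphi(x_i)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), expand $\varphi$ at a point of $B$. For (ii), use Lagrange's
formula, in which each factor $(x-x_l)/(x_i-x_l)$ has norm at most $q^\ell$
on $B'$.
\end{proof}

The next lemma takes the place of Wronskians.

\begin{lemma}[Bounded order of vanishing]\label{lem:order}
For every finite-dimensional subspace $W\subset K\langle x\rangle$ there is
an integer $\kappa\geq1$ such that
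\[
|\varphi|_B\geq q^{-\kappa j}|\varphi|_\OO
\]
for all $\varphi\in W$ and all discs $B$ of level $j$.
\end{lemma}

\begin{proof}
Since $K$ is complete, $|\cdot|_\OO$ is equivalent on $W$ to the maximum norm
in a fixed basis. The coefficients of the basis elements tend to zero. Hence
there is $\kappa$ such that, for every nonzero
$\varphi=\sum\varphi_ix^i\in W$, the largest index $l$ with
$|\varphi_l|=|\varphi|_\OO$ is at most $\kappa$. For $c\in\OO$, the first term
of
\[
\varphi_l(c)=\sum_{i\geq l}\binom il\varphi_ic^{i-l}
\]
is strictly larger than the others. Therefore $|\varphi_l(c)|=|\varphi|_\OO$,
and $|\varphi|_B\geq q^{-lj}|\varphi|_\OO$.
\end{proof}

\section{Twisted heights and reduced frames}\label{sec:frames}

\begin{definition}
A tuple $\ff=(f_0,\dots,f_n)\in K\langle x\rangle^{n+1}$, with $n\geq1$, is
\emph{admissible} if $f_0=1$, $|\ff|_\OO\leq1$, and $f_0,\dots,f_n$ are
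linearly independent over $K[x]$.
\end{definition}

In this section we fix an admissible tuple $\ff$, a point $y\in\OO$ and
positive integers $a$ and $T$. We put $E=n+1$ and $\bg(x)=\ff(x+y)$. Implied
constants may depend on $k$, $v$, $\pi$, $\ff$ and the stated bounds for
degrees. They never depend on $y$, $a$, $T$, or the discs and vectors under
consideration.

\subsection*{Heights attached to a disc}

For $0\leq d\leq E$, let $\Lambda^d=\bigwedge^d k[x]^E$. We regard its
elements as vectors of polynomials in the standard basis; the degree of such
a vector is the largest degree of a coordinate. Let $\iota$ denote
contraction with $\bg$. Thus $\iota=0$ on $\Lambda^0$, $\iota U=U\cdot\bg$
on $\Lambda^1$, and
\begin{equation}\label{eq:leibniz}
\iota(\Omega\wedge\Omega')
=\iota\Omega\wedge\Omega'\pm\Omega\wedge\iota\Omega'.
\end{equation}
For $0\neq\Omega\in\Lambda^d$ and a disc $B$ of level at most $a$, define
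\begin{gather*}
\norm{\Omega}_B:=\max\bigl\{|\Omega|_B,\ q^T|\iota\Omega|_B\bigr\},
\qquad
h^*(\Omega):=\sum_{w\neq v}\log|\Omega(\pi^ax)|_w,\\
h_B(\Omega):=\log\norm{\Omega}_B+h^*(\Omega).
\end{gather*}
The term $h^*$ does not depend on $B$, so $h_B(\Omega)$ increases with $B$.
By the product formula, $h_B$ is invariant under multiplication by
$k^\times$.

\begin{lemma}[Basic properties]\label{lem:basic}
Let $B$ have level $j\leq a$, and let $\Omega\in\Lambda^d$ and
$\Omega'\in\Lambda^{d'}$ be nonzero, of degree at most $D$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Omega\wedge\Omega'\neq0$, then
$h_B(\Omega\wedge\Omega')\leq h_B(\Omega)+h_B(\Omega')+O(1)$.
\item We have $h_B(\Omega)\geq\log|\Omega|_B+h^*(\Omega)\geq0$. If $d=E$,
then $h_B(\Omega)\geq T$.
\item If $\Omega=P\Omega'$ with $P\in k[x]$, then
$h_B(\Omega')\leq h_B(\Omega)+O(1)$.
\item If $d\geq1$, then $h_B(\Omega)\geq T-\kappa j-O(1)$, where the integer
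$\kappa\geq1$ depends only on $\ff$ and $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:leibniz},
$\norm{\Omega\wedge\Omega'}_B\leq\norm{\Omega}_B\norm{\Omega'}_B$. The norms
at the other places are submultiplicative, up to a bounded factor at each
archimedean place. This proves (i).

Let $zx^l$ be the leading term of a nonzero coordinate of $\Omega$. Then
$|\Omega|_B\geq|z|q^{-jl}$ and $|\Omega(\pi^ax)|_w\geq|z|_w|\pi|_w^{al}$, so
\[
\log|\Omega|_B+h^*(\Omega)\geq l(a-j)\geq0.
\]
If $d=E$, then $|\iota\Omega|_B=|\Omega|_B$, since $g_0=1$ and
$|\bg|_B\leq1$. This proves (ii).

For (iii), we have $\norm{\Omega}_B=|P|_B\norm{\Omega'}_B$. Gauss's lemma
gives the same multiplicativity at the other non-archimedean places. At an
archimedean place it holds up to a factor depending only on $D$, by
compactness of the unit spheres. Thus
$h_B(\Omega)\geq h_B(P)+h_B(\Omega')-O(1)$, and $h_B(P)\geq0$ by (ii).

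For (iv), the map $(P_i)\mapsto\sum P_if_i$ is injective on tuples of
polynomials over $K$ of degree at most $D$. Equivalence of norms and
Lemma~\ref{lem:order}, applied to its image, give
\[
\Bigl|\sum P_if_i\Bigr|_B\gg q^{-\kappa j}\max_i|P_i|_\OO
\]
for every disc $B$ of level $j$. Translation by $y$ preserves degrees, levels
and $|\cdot|_\OO$, so the same inequality holds for $\bg$, with the same
constants. The coordinates of $\iota\Omega$ are the sums
$\sum_{i\notin I}\pm\Omega_{I\cup\{i\}}g_i$ with $\#I=d-1$. Hence
$|\iota\Omega|_B\gg q^{-\kappa j}|\Omega|_B$, and (ii) completes the proof.
\end{proof}

Suppose that $B'$ has level $j$ and that $J$ is an integer with $Jj\geq T$.
Let $\tilde\bg$ be the Taylor polynomial of $\bg$ of degree less than $J$ at
a point of $B'$. The Taylor coefficients of $\bg$ lie in $\OO$, so
$|\bg-\tilde\bg|_{B'}\leq q^{-T}$. Writing $\tilde\iota$ for contraction with
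$\tilde\bg$, we obtain from the ultrametric inequality
\begin{equation}\label{eq:truncate}
\norm{\Omega}_B=\max\bigl\{|\Omega|_B,\ q^T|\tilde\iota\,\Omega|_B\bigr\}
\qquad\text{for every disc }B\subseteq B'.
\end{equation}

\begin{lemma}[Enlarging the disc]\label{lem:enlarge}
Let $B'$ have level $j$, with $Jj\geq T$. Let $\Omega\neq0$ have degree at
most $D$, and put $L=D+J$. All discs below have level at most $a$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $B\subseteq B'$ has level at most $j+\ell$, then
$h_{B'}(\Omega)\leq h_B(\Omega)+L\ell$.
\item If $B_0,\dots,B_L\subseteq B'$ have centers at mutual distances at
least $q^{-j-\ell}$, then $h_{B'}(\Omega)\leq\max_ih_{B_i}(\Omega)+L\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:growth} to the coordinates of $\Omega$ and
$\tilde\iota\,\Omega$, which are polynomials of degree at most $L$, and use
\eqref{eq:truncate}.
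\end{proof}

In (ii), the discs $B_i$ may be far smaller than $B'$. This is what will
prevent losses from accumulating.

\subsection*{Reduced frames}

A \emph{frame} on $B$ is a tuple $U_1,\dots,U_E\in k[x]^E$, linearly
independent over $k(x)$, whose heights $\nu_i=h_B(U_i)$ are nondecreasing.
For frames of bounded degree, Lemma~\ref{lem:basic}(i) and (ii) give
\begin{equation}\label{eq:sum-lower}
\nu_1+\dots+\nu_E\geq T-O(1).
\end{equation}
On discs of level $a$ this bound is nearly attained.

\begin{proposition}[Existence of reduced frames]\label{prop:frames}
Let $J\geq1$ be an integer and let $\delta>0$. There is an integer
$b=b(n,J,\delta)$ with the following property. If $T$ is large enough,
$Ja\geq T$ and $c\in\Dig_a$, then the disc $B=c+\pi^a\OO$ carries a frame of
degree less than $b$ with
\begin{equation}\label{eq:reduced}
\nu_1+\dots+\nu_E\leq(1+\delta)T.
\end{equation}
The threshold for $T$ does not depend on $a$, $c$ or $y$.
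\end{proposition}

\begin{proof}
Choose $b>nJ$ with $b/(b-nJ)<1+\delta$. Let $V$ be the $k$-space of vectors
$U=(P_0,\dots,P_n)$ with $\deg P_0<b$ and $\deg P_i<b-J$ for $i\geq1$. Its
dimension is $N=Eb-nJ$. We identify $V$ with $k^N$ by expanding in powers of
$(x-c)/\pi^a$. Then $|U|_B$ is the maximum norm of the coordinate vector.
Also, $U(\pi^ax)$ is obtained from these coordinates by a translation of the
variable by $c/\pi^a$, and $|c/\pi^a|_w\leq C_w$ by \eqref{eq:digits}. Hence
$h^*(U)$ differs by $O(1)$ from the sum, over $w\neq v$, of the logarithms of
the norms of the coordinate vector.

Take $B'=B$ in \eqref{eq:truncate}, and consider the automorphism
\[
G:U\longmapsto\bigl(\pi^{-T}\,U\cdot\tilde\bg,\ P_1,\dots,P_n\bigr)
\]
of $V\otimes_kK$. Since $\tilde g_0=1$ and $|\tilde\bg|_B\leq1$, we have
$|\det G|=q^{bT}$ and $|GU|=\norm{U}_B$. Lemma~\ref{lem:minkowski} yields a
basis $u_1,\dots,u_N$ of $V$ whose heights $\theta_l=h_B(u_l)$ satisfy
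\[
0\leq\theta_1\leq\dots\leq\theta_N,
\qquad
\sum_l\theta_l\leq bT+O(1).
\]

A subspace of $k(x)^E$ of dimension $i-1$ projects injectively to some set of
$i-1$ coordinates. Its intersection with $V$ therefore has dimension at most
$(i-1)b$ over $k$. Let $U_i$ be the first $u_l$ outside the $k(x)$-span of
$U_1,\dots,U_{i-1}$. Then $l\leq(i-1)b+1\leq N$, so $U_1,\dots,U_E$ is a frame
and $\nu_i\leq\theta_{(i-1)b+1}$. Comparing $\nu_i$ with the $b-nJ$
consecutive terms that begin at this index, we find
\[
(b-nJ)(\nu_1+\dots+\nu_E)\leq bT+O(1).
\]
This gives \eqref{eq:reduced} for large $T$.
\end{proof}

A gap in a reduced frame singles out one multivector.

\begin{lemma}[Isolation]\label{lem:isolation}
Let $U_1,\dots,U_E$ be a frame on $B$ of degree at most $D$ satisfying
\eqref{eq:reduced}, and suppose that $\nu_{d+1}-\nu_d\geq8\delta T$, where
$1\leq d\leq n$. If $\Omega\in\Lambda^d$ has degree at most $D$ and is not a
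$k(x)$-multiple of $U_1\wedge\dots\wedge U_d$, then
\[
h_B(\Omega)\geq\nu_1+\dots+\nu_d+7\delta T-O(1).
\]
\end{lemma}

\begin{proof}
Expand $\Omega$ in the $k(x)$-basis $U_I=\bigwedge_{i\in I}U_i$, $\#I=d$.
Some $I\neq\{1,\dots,d\}$ has a nonzero coefficient, so
$\Omega\wedge U_{I^c}\neq0$. By Lemma~\ref{lem:basic}(i) and (ii),
\[
T\leq h_B(\Omega)+\sum_{i\notin I}\nu_i+O(1)
\leq h_B(\Omega)+(1+\delta)T-\sum_{i\in I}\nu_i+O(1).
\]
Finally, $\sum_{i\in I}\nu_i\geq\nu_1+\dots+\nu_d+8\delta T$.
\end{proof}

\section{Propagation and the counting theorem}\label{sec:count}

\begin{definition}
Let $\ff$ be admissible, let $0<\varepsilon<1/E$, and let $T\geq1$ be an
integer. A point $x\in\OO$ is \emph{$T$-exceptional} for $(\ff,\varepsilon)$
if some nonzero $u\in k^E$ satisfies
\begin{equation}\label{eq:exceptional}
\log\max\bigl\{|u|,\ q^T|u\cdot\ff(x)|\bigr\}+\sum_{w\neq v}\log|u|_w
\leq\Bigl(\frac1E-\varepsilon\Bigr)T.
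\end{equation}
\end{definition}

Since $|\ff(x)-\ff(x')|\leq|x-x'|$, the $T$-exceptional points form a union
of discs of level $T$. The following theorem is the core of the paper. It
allows these discs to be much smaller than the spacing of the points counted.

\begin{theorem}[Exceptional points are rare]\label{thm:count}
Let $\ff$ be admissible, let $0<\varepsilon<1/E$, and let $A\geq1$ be an
integer. There are $\gamma\in(0,1)$ and $m_0$ such that
\[
\#\{r\in\Dig_m:y+r\text{ is $T$-exceptional for }(\ff,\varepsilon)\}
\leq2^{(1-\gamma)m}
\]
whenever $m\geq m_0$, $m\leq T\leq Am$ and $y\in\OO$.
\end{theorem}

\subsection*{Choice of parameters}

We define, in this order,
\[
\delta=\frac{\varepsilon}{16n},
\qquad
b=b(n,2A,\delta),
\qquad
D=Eb,
\]
then the integer $\kappa$ of Lemma~\ref{lem:basic}(iv) for this $D$, and then
\[
J=4E\kappa A,
\qquad
L=D+J.
\]
None of these depends on $m$, $T$ or $y$. From now on $m$ is large, and
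implied constants may also depend on $\varepsilon$ and $A$. Put
\[
\ell=\Bigl\lfloor\frac{\delta m}{L}\Bigr\rfloor,
\qquad
a=m-\ell,
\qquad
j_*=\Bigl\lceil\frac{m}{4E\kappa}\Bigr\rceil .
\]
Then
\begin{equation}\label{eq:parameters}
L\ell\leq\delta T,
\qquad
2Aa\geq T,
\qquad
Jj_*\geq T,
\qquad
j_*\leq a-\ell.
\end{equation}

We use the heights of Section~\ref{sec:frames} with these values of $a$, $T$
and $y$. For each $c\in\Dig_a$, Proposition~\ref{prop:frames} provides a
frame on $B_c=c+\pi^a\OO$ of degree less than $b$ satisfying
\eqref{eq:reduced}. Fix one. We call $c$ \emph{unbalanced} if this frame has
$\nu_{d+1}-\nu_d\geq8\delta T$ for some $1\leq d\leq n$.

\begin{lemma}[Exceptional points create gaps]\label{lem:gaps}
If $c\in\Dig_a$ is not unbalanced, then $y+r$ is $T$-exceptional for at most
$D$ points $r\in\Dig_m\cap B_c$.
\end{lemma}

\begin{proof}
The determinant of the frame $U_1,\dots,U_E$ has at most $D$ zeros. Suppose
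that $r\in\Dig_m\cap B_c$ is not one of them and that $u$ satisfies
\eqref{eq:exceptional} at $x=y+r$. For some $l$, replacing $U_l(r)$ by $u$
gives a basis of $k^E$; let $\Delta\in k^\times$ be its determinant. The rule
\eqref{eq:leibniz}, evaluated at $r$, shows that
\[
q^T|\Delta|\leq\max\bigl\{|u|,\ q^T|u\cdot\bg(r)|\bigr\}
\prod_{i\neq l}\norm{U_i}_{B_c}.
\]
By \eqref{eq:digits}, $|r/\pi^a|_w\leq C_w|\pi|_w^\ell$ for $w\neq v$, whence
\[
\sum_{w\neq v}\log|U_i(r)|_w\leq h^*(U_i)+b\ell+O(1).
\]
The product formula for $\Delta$ now gives
\[
T\leq\Bigl(\frac1E-\varepsilon\Bigr)T+\sum_{i\neq l}\nu_i+D\ell+O(1).
\]
By \eqref{eq:reduced} and \eqref{eq:parameters},
$\nu_1\leq\nu_l\leq(1/E-\varepsilon+2\delta)T+O(1)$. On the other hand,
$\nu_E\geq T/E-O(1)$ by \eqref{eq:sum-lower}. Hence
\[
\nu_E-\nu_1\geq(16n-2)\delta T-O(1)\geq8n\delta T,
\]
so $c$ is unbalanced, a contradiction.
\end{proof}

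\subsection*{Climbing the tree}

\begin{proposition}[Propagation]\label{prop:propagation}
The number of unbalanced points of $\Dig_a$ is $O(2^{a-\ell})$.
\end{proposition}

\begin{proof}
For each unbalanced $c$, choose an index $d$ at which the gap occurs, and put
$\sigma_c=\nu_1+\dots+\nu_d$. Since the $\nu_i$ are nonnegative and
nondecreasing,
\begin{equation}\label{eq:sigma}
0\leq\sigma_c\leq\frac dE(1+\delta)T\leq\Bigl(1-\frac1E+\delta\Bigr)T.
\end{equation}
The unbalanced points thus fall into $O(1)$ classes, on each of which $d$ is
constant and $\sigma\leq\sigma_c<\sigma+\delta T$ for some $\sigma$. It is
enough to bound the size of one class $\GG$.

For $c\in\GG$, let $\Omega_c$ be the quotient of $U_1\wedge\dots\wedge U_d$ by
the greatest common divisor of its coordinates in $k[x]$. It has degree at
most $D$. By Lemma~\ref{lem:basic}(i) and (iii),
\begin{equation}\label{eq:base}
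h_{B_c}(\Omega_c)\leq\sigma_c+O(1)\leq\sigma+2\delta T.
\end{equation}

Consider the levels $j_i=\max\{a-i\ell,j_*\}$ for $0\leq i\leq I$, where $I$
is the first index with $j_I=j_*$. Then $I=O(1)$, and $j_i+\ell\leq a$ for
$i\geq1$. We prune $\GG$ as follows. Whenever a disc of level $j_i$, with
$i\geq1$, contains at least one and at most $L\,2^{a-j_i-\ell}$ of the
remaining points, delete those points. Each disc is used at most once, and
exactly $2^{j_i}$ discs of level $j_i$ meet $\Dig_a$. So at most
$IL\,2^{a-\ell}$ points are deleted in all. It suffices to prove that the
final set $\GG^*$ is empty.

A disc of level $j_i+\ell$ contains at most $2^{a-j_i-\ell}$ points of
$\Dig_a$. Hence $\GG^*$ has the following property.
\begin{enumerate}[label=\textup{(B)},leftmargin=3em]
\item If $i\geq1$, every disc of level $j_i$ that meets $\GG^*$ contains
$L+1$ points of $\GG^*$ at mutual distances greater than $q^{-j_i-\ell}$.
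\end{enumerate}
We claim that
\begin{equation}\label{eq:claim}
h_B(\Omega_c)\leq\sigma+3\delta T
\end{equation}
whenever $0\leq i\leq I$, the disc $B$ has level $j_i$, and
$c\in\GG^*\cap B$.

For $i=0$ this follows from \eqref{eq:base}. Let $i\geq1$, and assume the
claim for $i-1$. By \eqref{eq:parameters}, Lemma~\ref{lem:enlarge} applies
to $B$. Its first part, used for the disc of level $j_{i-1}$ around $c$,
gives $h_B(\Omega_c)\leq\sigma+4\delta T$. For every $c'\in\GG^*\cap B$, it
follows that
\[
h_{B_{c'}}(\Omega_c)\leq h_B(\Omega_c)\leq\sigma_{c'}+4\delta T.
\]
Lemma~\ref{lem:isolation}, applied on $B_{c'}$, shows that $\Omega_c$ is a
$k(x)$-multiple of $\Omega_{c'}$. Each of the two has coprime coordinates, so
the factor lies in $k^\times$. Therefore \eqref{eq:base} improves the last
bound to
\[
h_{B_{c'}}(\Omega_c)=h_{B_{c'}}(\Omega_{c'})\leq\sigma+2\delta T
\qquad(c'\in\GG^*\cap B).
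\]
Now apply Lemma~\ref{lem:enlarge}(ii) to the $L+1$ discs $B_{c'}$ supplied
by~(B). This gives \eqref{eq:claim} and completes the induction.

Suppose that some $c$ lies in $\GG^*$, and let $B$ be the disc of level $j_*$
around it. By Lemma~\ref{lem:basic}(iv),
\[
h_B(\Omega_c)\geq T-\kappa j_*-O(1)\geq\Bigl(1-\frac1{4E}\Bigr)T-O(1).
\]
But $4\delta<1/(4E)$, so \eqref{eq:sigma} and \eqref{eq:claim} give
\[
h_B(\Omega_c)\leq\Bigl(1-\frac1E+4\delta\Bigr)T
\leq\Bigl(1-\frac3{4E}\Bigr)T.
\]
These bounds are incompatible for large $m$. Hence $\GG^*$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The $2^a$ discs $B_c$ cover $\Dig_m$, and each contains $2^\ell$ of its
points. By Lemma~\ref{lem:gaps} and Proposition~\ref{prop:propagation}, the
number to be estimated is at most
\[
D\,2^a+2^\ell\,O(2^{a-\ell})=O(2^{m-\ell}).
\]
We may therefore take $\gamma=\delta/(2L)$.
\end{proof}

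\section{Construction of the Liouville numbers}\label{sec:construction}

We prove Theorem~\ref{thm:main} in the following simultaneous form.

\begin{theorem}[Optimal exponents at Liouville points]\label{thm:simultaneous}
Given countably many admissible tuples, there are uncountably many
$\xi\in\Lio\cap\OO$ such that, for each of these tuples $(1,f_1,\dots,f_n)$,
the numbers $1,f_1(\xi),\dots,f_n(\xi)$ are linearly independent over $k$ and
\[
\omega\bigl(f_1(\xi),\dots,f_n(\xi)\bigr)=n.
\]
\end{theorem}

To a sequence of integers $0=M_0<m_1<M_1<m_2<M_2<\cdots$ we attach the random
element
\begin{equation}\label{eq:xi}
\xi=\sum_{i\geq1}\ \sum_{M_{i-1}\leq j<m_i}\epsilon_j\pi^j,
\end{equation}
where the digits $\epsilon_j$ are independent and uniform in $\{0,1\}$. Its
law has no atoms, so any almost sure property holds for uncountably many
values of $\xi$. Let $r_i\in\Dig_{m_i}$ be the sum of the first $i$ blocks.
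Almost surely infinitely many digits are nonzero, and then
\begin{equation}\label{eq:approximants}
0<|\xi-r_i|\leq q^{-M_i},
\qquad
h(r_i)\leq m_i+O(1).
\end{equation}
In particular, $\xi\in\Lio$ almost surely if $M_i/m_i\to\infty$.

\begin{lemma}[The cost of the zero blocks]\label{lem:conditioning}
Let $i\geq0$ and $1\leq m\leq m_{i+1}$. Let $S\subseteq\OO$ be open, and
suppose that $S$ contains at most $2^{(1-\gamma)m}$ points of $y+\Dig_m$ for
every $y\in\OO$. Then
\[
\Prob(\xi\in S)\leq2^{M_i-\gamma m}.
\]
\end{lemma}

\begin{proof}
Condition on the digits of index at least $m$. At most $M_i$ of the first $m$
digits are forced to vanish. Hence $\xi$ is uniformly distributed over at
least $2^{m-M_i}$ points of a translate of $\Dig_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simultaneous}]
List the pairs $(\ff,\varepsilon)$ in which $\ff$ is one of the given tuples
and $\varepsilon\in(0,1/E)$ is rational. Let $\gamma_i$ be an exponent for
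which Theorem~\ref{thm:count} holds for the first $i$ pairs with $A=1$. Put
$A_i=\lceil2(i+1)/\gamma_i\rceil$, and let $\gamma_i'$ be an exponent for the
same pairs with $A=A_i$. We take $M_i=(i+1)m_i$. We choose $m_i>M_{i-1}$
inductively, larger than the finitely many thresholds $m_0$ just used, and so
large that
\begin{equation}\label{eq:choice}
i\Bigl(A_im_i\,2^{M_{i-1}-\gamma_i'm_i}
+\sum_{T\geq m_i}2^{-\gamma_iT/2}\Bigr)\leq2^{-i}.
\end{equation}

Fix one of the first $i$ pairs and an integer $T$ with $m_i\leq T<m_{i+1}$.
If $T\leq A_im_i$, use Theorem~\ref{thm:count} and
Lemma~\ref{lem:conditioning} with $m=m_i$. They show that $\xi$ is
$T$-exceptional with probability at most $2^{M_{i-1}-\gamma_i'm_i}$. If
$T>A_im_i$, use them with $m=T$. The probability is then at most
$2^{M_i-\gamma_iT}\leq2^{-\gamma_iT/2}$. By \eqref{eq:choice} and the
Borel--Cantelli lemma, the following holds almost surely: for every pair
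$(\ff,\varepsilon)$ there is $T_0$ such that $\xi$ is not $T$-exceptional for
any $T\geq T_0$.

Take such a $\xi$ in $\Lio$. For $0\neq u\in k^E$, put
\[
\rho=-\log\frac{|u\cdot\ff(\xi)|}{|u|}\in[0,\infty].
\]
If $T_0\leq T\leq\rho$, the left-hand side of \eqref{eq:exceptional} equals
$h(u)$, so $h(u)>(1/E-\varepsilon)T$. Thus $\rho$ is finite, and
\[
\rho\leq\frac{h(u)}{1/E-\varepsilon}+T_0+1.
\]
This proves the linear independence. Letting $\varepsilon\to0$, we get
$\omega\leq E-1=n$. Corollary~\ref{cor:dirichlet} gives the reverse
inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The disc $\Disc$ is the image of $\OO$ under an affine map defined over $k$.
By the invariance noted in Section~\ref{sec:prelim}, we may assume that
$\Disc=\OO$ and, after multiplying $f$ by a power of $\pi$, that
$|f|_\OO\leq1$. If $f$ is not rational, then $(1,f)$ is admissible. If $f$ is
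transcendental, then $(1,f,\dots,f^n)$ is admissible for every $n$. Both
assertions now follow from Theorem~\ref{thm:simultaneous}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entire}]
The set $\Lio$ is nonempty and invariant under translation by $k$, hence
dense in $K$. By continuity, $f(K)\subseteq K$. The entire function
$(f(x)-f(0))/x$ then also maps $K$ into $K$, and by induction all the
coefficients of $f$ lie in $K$. Theorem~\ref{thm:main} gives $Qf=P$ for some
coprime $P,Q\in K[x]$ with $Q\neq0$. A zero of $Q$ in an algebraic closure
would be a zero of $P$, so $Q$ is constant.
\end{proof}

For Clark's notion the zero blocks must be exponentially long. The counting
theorem still suffices, because the approximations to be excluded have very
small height.

\begin{proof}[Proof of Theorem~\ref{thm:clark}]
Here $k=\Q$ and $\pi=q=p$. Write $\Disc=x_0+p^s\Z_p$ with integers
$x_0,s\geq0$, put $\varphi(x)=f(x_0+p^sx)$, and choose $e\geq0$ such that
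$\ff=(1,p^e\varphi)$ is admissible. Take $\varepsilon=1/4$. Let $\gamma$ and
$\gamma'$ be the exponents of Theorem~\ref{thm:count} for $A=1$ and $A=16$.
Define $\xi$ by \eqref{eq:xi}, with $M_i=ip^{m_i}$ and each $m_i$ sufficiently
large in terms of $i$ and $M_{i-1}$. Set $\lambda=x_0+p^s\xi$.

Almost surely the integers $n_i=x_0+p^sr_i$ tend to infinity. Since
$n_i\ll p^{m_i}$, we have $|\lambda-n_i|^{1/n_i}\leq p^{-M_i/n_i}\to0$. So
$\lambda$ is Clark--Liouville.

Let $\mathcal E_T$ be the event that $|\varphi(\xi)-z|\leq p^{-T}$ for some
integer $z\in[-T^3,T^3]$. On this event, the vector $u=(-p^ez,1)$ shows that
$\xi$ is $T'$-exceptional for every integer $T'$ with
\begin{equation}\label{eq:Tprime}
4(3\log T+e)\leq T'\leq T.
\end{equation}
Let $m_i\leq T<m_{i+1}$. If $T\leq2M_i/\gamma$, then $3\log T+e\leq4m_i$, and
$T'=\min\{T,16m_i\}$ satisfies \eqref{eq:Tprime}. By
Lemma~\ref{lem:conditioning} with $m=m_i$, the union of these events has
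probability at most $16m_i\,2^{M_{i-1}-\gamma'm_i}$. If $T>2M_i/\gamma$, take
$T'=m=T$ to obtain $\Prob(\mathcal E_T)\leq2^{-\gamma T/2}$. For $m_i$ large,
the total is at most $2^{-i}$.

Hence almost surely only finitely many $\mathcal E_T$ occur. Taking
$T=\lfloor\sqrt n\rfloor$, we conclude that
\[
p^{-\sqrt n}<|f(\lambda)\pm n|\leq\max\{1,|f(\lambda)|\}
\]
for all large $n$, which proves the theorem.
\end{proof}

\section{Rational functions}\label{sec:rational}

In this section we adapt the method of Marques~\cite{MarquesII} to $K$.
Lemma~\ref{lem:reconstruction} and the sufficiency argument below follow his
proofs over $\R$; the random digits replace his counting of Farey fractions.

Let $f=P/Q$ be analytic and nonconstant on $\Disc$, with $P$ and $Q$ coprime
and $Q$ monic. Then $Q$ has no zero in $\Disc$. Put
\[
d=\max\{\deg P,\deg Q\},
\qquad
s=\deg P+\deg Q+1,
\]
and let $\cc\in K^s$ consist of the coefficients of $P$ and the non-leading
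coefficients of $Q$. A vector $\cc'\in k^s$ determines polynomials $P_{\cc'}$
and $Q_{\cc'}$ in the same way. Let $\psi:\OO\to\Disc$ be an affine bijection
defined over $k$, and put $\varphi=f\circ\psi$. Implied constants may depend
on $f$ and $\psi$.

Given $\tau\geq4d$, call $x\in\OO$ \emph{$T$-resonant} if
\[
|\varphi(x)-\beta|\leq q^{-T}
\qquad\text{for some }\beta\in k\text{ with }h(\beta)\leq T/\tau.
\]
The $T$-resonant points form an open set.

\begin{lemma}[Small heights]\label{lem:small}
If $m$ is large, $m\leq T\leq\tau m/4$ and $y\in\OO$, then $y+\Dig_m$
contains at most $2^{(1-1/(3d))m}$ points that are $T$-resonant.
\end{lemma}

\begin{proof}
By the product formula, distinct elements of $k$ with $h\leq T/\tau$ are at
distance $\gg q^{-2T/\tau}$. Since $\varphi$ is Lipschitz, there is a level
$j=2T/\tau+O(1)$ such that all $T$-resonant points in a disc of level $j$
have the same $\beta$. At most $2^j$ such discs meet $y+\Dig_m$, so at most
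$2^j$ values of $\beta$ occur.

The polynomial $(P-\beta Q)\circ\psi$ has degree at most $d$. Its Gauss norm
is bounded below uniformly in $\beta$, because $P\notin KQ$. Factoring it
over an algebraic closure of $K$, we see that every $x\in\OO$ with
$|\varphi(x)-\beta|\leq q^{-T}$ lies within $O(q^{-T/d})$ of one of its roots.
Each $\beta$ thus accounts for $O(2^{m-\min\{m,T/d\}})$ points of $y+\Dig_m$.
Our hypotheses give $2T/\tau\leq\frac12\min\{m,T/d\}$ and
$\min\{m,T/d\}\geq m/d$. The total is therefore $O(2^{m-m/(2d)})$.
\end{proof}

\begin{lemma}[Recovering the coefficients]\label{lem:reconstruction}
For every $N\geq1$ there is $\tau\geq4d$ with the following property. Let $m$
be large and $T\geq\tau m/4$. Suppose that $s$ distinct points of $\Dig_m$
each lie within $q^{-T}$ of a $T$-resonant point. Then there is $\cc'\in k^s$
with
\[
h(1,\cc')\leq T,
\qquad
\log|\cc-\cc'|\leq-N\bigl(m+h(1,\cc')\bigr).
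\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_s\in k$ be the images of these points under $\psi$. They
satisfy $h(x_l)\leq m+O(1)$, and their mutual distances are $\gg q^{-m}$.
There are $\beta_l\in k$ with $h(\beta_l)\leq T/\tau$ and
$|f(x_l)-\beta_l|\ll q^{-T}$. Consider the linear system
\[
P_{\cc'}(x_l)=\beta_l\,Q_{\cc'}(x_l)
\qquad(1\leq l\leq s)
\]
in the unknown $\cc'$. Its coefficients are bounded in $K$.

If each $\beta_l$ is replaced by $f(x_l)$, then $\cc$ is a solution. After
multiplication by $Q(x_l)$, the $l$th row of this second system lists the
values at $x_l$ of the polynomials $x^iQ$, $i\leq\deg P$, and $-x^iP$,
$i<\deg Q$. By coprimality, these form a basis of the polynomials of degree
less than $s$. Vandermonde's formula shows that the determinant of the second
system has absolute value $\gg q^{-s^2m}$.

The two systems differ by $O(q^{-T})$. If $\tau\geq8s^2$, the first one
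therefore has a unique solution $\cc'\in k^s$, and Cramer's rule gives
\[
\log|\cc-\cc'|\leq s^2m-T+O(1),
\qquad
h(1,\cc')\leq s\Bigl(dm+\frac T\tau\Bigr)+O(1).
\]
Recall that $m\leq4T/\tau$. If $\tau$ is large in terms of $N$, $s$ and $d$,
then $\log|\cc-\cc'|\leq-T/2$ and $N(m+h(1,\cc'))\leq T/2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
By Theorem~\ref{thm:main}(i), we may assume that $f=P/Q$ is as above.

Suppose that $\cc$ is uniformly Liouville. Let $\xi\in\Lio\cap\Disc$ with
$f(\xi)\notin k$. Fix $N$, and let $A$ be as in \eqref{eq:uniform}. For
arbitrarily large $X$ there is $r\in k$ with $H(r)\leq X$ and
$|\xi-r|\leq X^{-N(A+1)}$. Choose $\cc'$ by \eqref{eq:uniform}, and put
$Y=X\,H(1,\cc')\leq X^{A+1}$. Both $|\xi-r|$ and $|\cc-\cc'|$ are at most
$Y^{-N}$. For large $X$, the element $\beta=P_{\cc'}(r)/Q_{\cc'}(r)$ of $k$ is
defined and satisfies
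\[
H(\beta)\ll Y^d,
\qquad
0<|f(\xi)-\beta|\ll Y^{-N}.
\]
Thus $\mu(f(\xi))\geq N/d$ for every $N$, and $f(\xi)\in\Lio$.

Now suppose that $\cc$ is not uniformly Liouville. Then there is $N$ such
that, for every $A$, the system \eqref{eq:uniform} has no solution for
arbitrarily large $X$. We may take these $X$ of the form $q^m$, since a
solution for $q^m$ with exponent $A$ is a solution for all large
$X\in[q^{m-1},q^m]$ with exponent $2A$. Let $\tau$ be given by
Lemma~\ref{lem:reconstruction}. Define $\xi$ by \eqref{eq:xi} with
$M_i=(i+1)m_i$, where $m_i$ is large in terms of $i$ and $M_{i-1}$, and is
such that \eqref{eq:uniform} has no solution for $X=q^{m_i}$ and $A=i+1$.

We estimate the probability that $\xi$ is $T$-resonant in three ranges.
\begin{itemize}
\item If $m_i\leq T\leq\tau m_i/4$, it is at most $2^{M_{i-1}-m_i/(3d)}$, by
Lemmas~\ref{lem:small} and~\ref{lem:conditioning}.
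\item If $\tau m_i/4<T\leq M_i$, then $|\xi-r_i|\leq q^{-T}$. By
Lemma~\ref{lem:reconstruction} and the choice of $m_i$, fewer than $s$ values
of $r_i$ are compatible with resonance. The probability is at most
$s\,2^{M_{i-1}-m_i}$.
\item If $6dM_i\leq T\leq m_{i+1}$, it is at most
$2^{M_i-T/(3d)}\leq2^{-T/(6d)}$, by Lemmas~\ref{lem:small}
and~\ref{lem:conditioning} with $m=T$.
\end{itemize}
For $m_i$ large, these bounds have sum at most $2^{-i}$. Hence some
$\xi\in\Lio$ is $T$-resonant for only finitely many $T$ in these ranges. It
follows that $\varphi(\xi)\notin k$. Moreover, if $\beta\in k$ and
$\rho=-\log|\varphi(\xi)-\beta|$ is large, one of the ranges contains an
integer $T\in[\rho/(7d),\rho]$, and then $h(\beta)>T/\tau\geq\rho/(7d\tau)$.
So $\mu(\varphi(\xi))\leq7d\tau$. The Liouville number $\psi(\xi)$ therefore
has its image under $f$ outside $\Lio\cup k$.

The last assertion of the theorem follows, because $\Lio\cap k=\varnothing$.
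\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Linear independence over $K[x]$ enters the proof of Theorem~\ref{thm:count}
only through Lemma~\ref{lem:basic}(iv), and the size of $\kappa$ affects only
$\gamma$ and $m_0$. The flatness that Frobenius allows thus weakens the
counting estimate but has no effect on the final exponents.

\medskip

\noindent
\emph{Metric theory.}
If no digits are forced to vanish, the case $A=1$ of Theorem~\ref{thm:count}
shows that $\omega(f_1(\xi),\dots,f_n(\xi))=n$ for almost every
$\xi=\sum\epsilon_j\pi^j$. Over locally compact fields, almost sure statements
of this type go back to Sprind\v zuk~\cite{Sprindzuk1969}, Kleinbock and
Tomanov~\cite{KleinbockTomanov2007}, and Ghosh~\cite{Ghosh2007}. They give no
information on the null set $\Lio$, and they also hold for polynomial curves,
for which the conclusion of Theorem~\ref{thm:simultaneous} can fail. It is
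the range $T>m$, with $T/m$ arbitrarily large, that reaches Liouville
numbers.

\medskip

\noindent
\emph{The speed of approximation.}
In Theorem~\ref{thm:simultaneous}, the ratio $M_i/m_i$ is fixed before $m_i$
is chosen. In Theorem~\ref{thm:clark} it is exponentially large in $m_i$, and
we exclude only very strong approximations by integers. We do not know
whether every nonrational analytic function on $\Z_p$ sends some
Clark--Liouville number to an irrational number of finite irrationality
exponent.

\end{document}
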